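\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\C{\mathcal C}
\def\D{\mathcal D}
\def\E{\mathcal E}
\def\M{\mathcal M}
\def\PP{\mathcal P}
\def\R{\mathcal R}
\def\T{\mathbb T}
\def\eps{\varepsilon}
\def\tr{\operatorname{tr}}

\begin{document}
\title[Compactness of summing operators]{Commutative tests for compactness of summing operators on $C^*$-algebras, with applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ be a $C^*$-algebra and $E$ an arbitrary Banach space. We show that a $2$-summing operator from $\A$ into $E$ is compact as soon as its compositions with positive maps defined on $C(\Delta)$ are compact, $\Delta$ being the Cantor set. For $1$-summing operators we give a quantitative version with the optimal exponent. We find the exact growth of $\pi_p(T)$, as $p\to1$, below which an operator into a Hilbert space must be compact. For simple unital separable $\A$ of infinite dimension, positive maps can be replaced by inclusions of commutative subalgebras if and only if $\A$ has no tracial state.

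We also construct a Riesz set $\Lambda\subset\mathbb Z$ for which the predual of the hyperfinite II$_1$ factor fails both $\Lambda$-Radon-Nikodym properties. This answers a question of Randrianantoanina.
\end{abstract}

\maketitle

\section{Introduction}

An absolutely summing operator on a $C(K)$-space is represented by a vector measure of bounded variation, and it is compact exactly when that measure has relatively compact range. Operators on a general $C^*$-algebra $\A$ have no such representation. Nevertheless Randrianantoanina \cite{R1}, solving a problem of Pe\l czy\'nski, proved that every $1$-summing operator from $\A$ into $E^*$ is compact if $E$ does not contain $\ell^1$. In \cite{R3} he extended this to all target spaces with the compact range property (CRP), which is the largest possible class. In \cite{R2} he showed that $1$-summing operators from $\A$ into $\ell^2$ factor through the Schatten class $S_4$, and not in general through a smaller one.

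In this note we weaken the assumption on the operator and make no assumption on the target space. Our main result (Theorem~\ref{main}) says that a non-compact $2$-summing operator $T$ on $\A$ stays non-compact after composition with some positive contraction $u:C(\Delta)\to\A$. If $T$ is $1$-summing, the measure of non-compactness $\chi$ satisfies
$$\chi(T)^2\le 4\,\pi_1(T)\,\sup_u\chi(Tu),$$
and the square is optimal. So every compactness theorem for an ideal of $2$-summing operators passes from $C(\Delta)$ to all $C^*$-algebras. The theorems of \cite{R1} and \cite{R3} are the case of the ideal of $1$-summing operators.

For instance, $T:\A\to\ell^2$ is compact whenever $\pi_p(T)=o((p-1)^{-1/2})$ as $p\downarrow1$, and $o$ cannot be replaced by $O$. We prove a version of this for duals of spaces of non-trivial type. We also show that, for $1\le p\le2$, the largest possible $m$-th approximation number of an operator $T:\A\to\ell^2$ with $\pi_p(T)\le 1$ is of order $\min(m,p')^{-1/4}$. The case $p=1$ corresponds to \cite{R2}.

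Pfitzner \cite{Pf} proved that weak compactness of an operator on $\A$ can be tested on commutative subalgebras. One would therefore like the map $u$ above to be the inclusion of a commutative subalgebra. We show that this can be arranged in the absence of traces, and that it fails for every II$_1$ factor with separable predual.

The last section concerns the Radon-Nikodym properties associated with Riesz sets by Edgar \cite{Ed} and Dowling \cite{Do}. Commutative $L^1$-spaces have them for all Riesz sets \cite{Do}, and non-commutative $L^1$-spaces have them for $\mathbb N\subset\mathbb Z$, by Haagerup and Pisier \cite{HP}. It was deduced in \cite{R1} that an $\A^*$-valued measure of bounded variation with spectrum in a Riesz set has relatively compact range, and it was conjectured there that such a measure has a Bochner density. We disprove this conjecture. Its conclusion holds for the predual of a von Neumann algebra precisely when the algebra is of type~I.

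All spaces are complex. Our general references are \cite{DJT} for summing operators, \cite{DU} for vector measures and \cite{Ta} for operator algebras.

\section{Preliminary Facts and Notation}

We write $\pi_p(T)$ for the $p$-summing norm of $T$ and $p'$ for the exponent conjugate to $p$. Recall that $\pi_2\le\pi_p$ for $p\le2$. A $p$-summing operator $T:X\to E$ is weakly compact, so $T^{**}$ takes its values in $E$, and $T^{**}$ is again $p$-summing.

Let $\Delta=\{0,1\}^{\mathbb N}$. For a finite word $\sigma$ in $0$ and $1$, of length $|\sigma|$, let $\Delta_\sigma$ be the corresponding cylinder and $1_\sigma$ its indicator. We regard $C(\Delta_\sigma)$ as a subspace of $C(\Delta)$. The normalized trace on a matrix algebra is $\tr$. Strong convergence in a von Neumann algebra means $\sigma$-strong convergence.

\begin{defn}
For $T:X\to E$ put $a_m(T)=\inf\{\|T-S\|:\operatorname{rank}S<m\}$ and $\chi(T)=\inf_Y\|Q_YT\|$, where $Y$ runs over the finite dimensional subspaces of $E$ and $Q_Y:E\to E/Y$ is the quotient map.
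\end{defn}

Thus $\chi(T)$ is the Hausdorff measure of non-compactness of the image of the unit ball. It vanishes exactly when $T$ is compact. For $E=c_0$ it equals $\limsup_n\|T^*e_n\|$, where $(e_n)$ is the basis of $\ell^1$.

Let $\A$ be a $C^*$-algebra and $Q$ the weak* compact set of its positive functionals of norm at most one. For $x\in\A$ define $\hat x\in C(Q)$ by $\hat x(\phi)=\phi(x)$. Given a Radon probability $\mu$ on $Q$, put
$$\psi_s(x)=\int s\,\hat x\,d\mu\quad(s\in L^1(\mu)),\qquad f=\psi_1 .$$
Then $\psi_s\in\A^*$ and $\|\psi_s\|\le\|s\|_1$. Since $\|x\|\le2\|\hat x\|_\infty$, Pietsch's theorem provides, for every $p$-summing $T:\A\to E$, a probability $\mu$ such that
\begin{equation}\label{pietsch}
\|Tx\|\le K\|\hat x\|_{L^p(\mu)}\qquad(x\in\A)
\end{equation}
with $K=2\pi_p(T)$. Whenever \eqref{pietsch} holds, the Hahn-Banach theorem gives for each $e^*\in E^*$ a function $s$ with
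\begin{equation}\label{hb}
T^*e^*=\psi_s,\qquad \|s\|_{p'}\le K\|e^*\|.
\end{equation}

\begin{lem}\label{cont}
Let $T:\A\to E$ be $2$-summing. If a bounded net $(c_\alpha)$ converges strongly to $c$ in $\A^{**}$, then $\|T^{**}(c_\alpha^*yc_\alpha-c^*yc)\|\to0$ uniformly for $y$ in the unit ball of $\A^{**}$.
\end{lem}

\begin{proof}
By \eqref{pietsch} with $p=2$ and the Cauchy-Schwarz inequality for each $\phi\in Q$,
$$\|T^{**}x\|^2\le K^2\min\{f(x^*x),f(xx^*)\}$$
for $x\in\A$. Kaplansky's density theorem extends this to $\A^{**}$. Apply the first bound to $c_\alpha^*y(c_\alpha-c)$ and the second to $(c_\alpha-c)^*yc$.
\end{proof}

The scalar product in the next proof is the one used in \cite{R1,R2,R3}. What we add is the positive map $\Phi$, which lives on the Pietsch measure space itself. It is a Jordan analogue of the ``pretty good measurement'' of quantum information theory, and \eqref{quad} is analogous to the quadratic estimate of Barnum and Knill \cite{BK}.

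\begin{lem}\label{markov}
For every Radon probability $\mu$ on $Q$ there are a positive contraction $\Phi:L^\infty(\mu)\to\A^{**}$ and an operator $\Theta$, contractive on $L^r(\mu)$ for all $1\le r\le\infty$, such that
\begin{align}
\psi_s(\Phi t)&=\int t\,\Theta s\,d\mu &&(s\in L^1(\mu),\ t\in L^\infty(\mu)),\label{dual}\\
\|\psi_s\|^2&\le\int\bar s\,\Theta s\,d\mu &&(s\in L^2(\mu)).\label{quad}
\end{align}
\end{lem}

\begin{proof}
Let $e\in\A^{**}$ be the support of $f$. If $0\le s\le1$, then $0\le\psi_s\le f$. Sakai's linear Radon-Nikodym theorem \cite[1.24.4]{Sa} then gives $h\in e\A^{**}e$ with $0\le h\le e$ and
$$\psi_s(x)=\tfrac12f(hx+xh)\qquad(x\in\A^{**}).$$
This identity determines $h$ within $e\A^{**}e$, because $f(kk^*+k^*k)=0$ forces $k=0$ there. Hence $s\mapsto h$ extends to a positive contraction $\Phi$ on $L^\infty(\mu)$, and the identity persists with $h=\Phi s$.

Let $j:\A^{**}\to L^\infty(\mu)$ be the adjoint of $s\mapsto\psi_s$, and put $\Theta=j\Phi$. For bounded $s$ and $t$,
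$$\int s\,\Theta t\,d\mu=\psi_s(\Phi t)=\tfrac12f(\Phi s\,\Phi t+\Phi t\,\Phi s),$$
which is symmetric in $s$ and $t$. So $\Theta$ is contractive for the $L^1$-norm as well as the $L^\infty$-norm, hence on every $L^r(\mu)$, and \eqref{dual} follows.

Consider the positive form $\langle x,y\rangle=\frac12f(xy^*+y^*x)$. For bounded $s$ we have $\psi_s(x)=\langle x,\Phi\bar s\rangle$. Therefore
$$|\psi_s(x)|^2\le\langle x,x\rangle\langle\Phi\bar s,\Phi\bar s\rangle\le\|x\|^2\int\bar s\,\Theta s\,d\mu .$$
By continuity \eqref{quad} holds on $L^2(\mu)$.
\end{proof}

We shall also use the following form of Khintchine's inequality. If $g(z,w)=\sum y_{ij}z_i\bar w_j$ on $\T^d\times\T^d$, then
\begin{equation}\label{khin}
\|g\|_4\le\sqrt2\,\|g\|_2,\qquad \|g\|_2\le2\|g\|_1 .
\end{equation}
For the first estimate, apply $\|\sum a_iz_i\|_4^4\le2(\sum|a_i|^2)^2$ in each variable. The second then follows from H\"older's inequality $\|g\|_2^3\le\|g\|_1\|g\|_4^2$.

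\section{Main Theorem}

For an operator $T$ on a $C^*$-algebra $\A$, set
$$\chi_c(T)=\sup\{\chi(Tu):\ u:C(\Delta)\to\A\text{ is a positive contraction}\}.$$
Obviously $\chi_c(T)\le\chi(T)$.

\begin{thm}\label{main}
Let $\A$ be a $C^*$-algebra, $E$ a Banach space and $T:\A\to E$ a $2$-summing operator.
\begin{enumerate}
\item[(a)] $T$ is compact if and only if $\chi_c(T)=0$.
\item[(b)] If $T$ is $1$-summing, then $\chi(T)^2\le4\,\pi_1(T)\,\chi_c(T)$.
\end{enumerate}
\end{thm}

The proof has two steps. We first show that positive maps into $\A^{**}$ detect no more than positive maps into $\A$. We then test $T^{**}$ against the single map $\Phi$ of Lemma~\ref{markov}.

\begin{prop}\label{lift}
Let $T:\A\to E$ be $2$-summing, $\Psi:C(\Delta)\to\A^{**}$ a positive contraction and $\eps>0$. There is a positive contraction $u:C(\Delta)\to\A$ with $\|Tu-T^{**}\Psi\|\le\eps$.
\end{prop}

\begin{proof}
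A positive map $V:C(K)\to\A^{**}$ can be written as $m^{1/2}V'(\cdot)m^{1/2}$, where $m=V(1)$ and $V'$ is positive and unital. Indeed, let $r$ be the support of $m$. For $0\le g\le1$ there is a unique $0\le y\le r$ with $V(g)=m^{1/2}ym^{1/2}$. Take $V'(g)=y+g(t_0)(1-r)$ for a fixed $t_0\in K$.

Applying this repeatedly, we get unital positive maps $\Psi_\sigma:C(\Delta_\sigma)\to\A^{**}$ and positive contractions $m_\sigma$ such that $m_{\sigma0}+m_{\sigma1}=1$ and
$$\Psi=m_\emptyset^{1/2}\Psi_\emptyset(\cdot)m_\emptyset^{1/2},\qquad
\Psi_\sigma|_{C(\Delta_{\sigma i})}=m_{\sigma i}^{1/2}\Psi_{\sigma i}(\cdot)m_{\sigma i}^{1/2}\quad(i=0,1).$$
We choose elements $c_\sigma\in\A$ by induction on $|\sigma|$, writing
$$V_k(g)=\sum_{|\sigma|=k}c_\sigma^*\Psi_\sigma(g1_\sigma)c_\sigma .$$
By Kaplansky's theorem and Lemma~\ref{cont}, a positive contraction $c_\emptyset\in\A$ strongly close to $m_\emptyset^{1/2}$ gives $\|T^{**}(V_0-\Psi)\|\le\eps/2$. Given $c_\sigma$ for $|\sigma|=k$, take positive contractions $b_\sigma\in\A$ and put
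$$c_{\sigma0}=b_\sigma^{1/2}c_\sigma,\qquad c_{\sigma1}=(1-b_\sigma)^{1/2}c_\sigma .$$
As $b_\sigma\to m_{\sigma0}$ strongly, $c_{\sigma i}\to m_{\sigma i}^{1/2}c_\sigma$ strongly. So Lemma~\ref{cont} allows us to achieve $\|T^{**}(V_{k+1}-V_k)\|\le2^{-k-2}\eps$.

Since $c_{\sigma0}^*c_{\sigma0}+c_{\sigma1}^*c_{\sigma1}=c_\sigma^*c_\sigma$, the formula $u(1_\sigma)=c_\sigma^*c_\sigma$ defines a positive contraction $u:C(\Delta)\to\A$. For a locally constant $g$ we have $u(g)=V_k(g)$ for all large $k$, and the estimate follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\mu$ as in \eqref{pietsch}, with $p=2$ for (a) and $p=1$ for (b). Let $\Phi$ and $\Theta$ be given by Lemma~\ref{markov}, and put $S=T^{**}\Phi:L^\infty(\mu)\to E$. By \eqref{dual},
\begin{equation}\label{Sstar}
\|S^*e^*\|=\|\Theta s\|_1\qquad\text{whenever } T^*e^*=\psi_s .
\end{equation}
We claim that
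\begin{equation}\label{Schi}
\chi(S)\le2\chi_c(T).
\end{equation}
If $0<\delta<\chi(S)$, there are simple functions $t_n$ in the unit ball of $L^\infty(\mu)$ with $\|St_n-St_m\|>\delta$ for $n\ne m$. Their countably many level sets define a measurable map $Q\to\Delta$. The induced $*$-homomorphism $\iota:C(\Delta)\to L^\infty(\mu)$ maps the unit ball onto a set containing every $t_n$. Hence $\chi(T^{**}\Phi\iota)\ge\delta/2$, and Proposition~\ref{lift} gives \eqref{Schi}.

(b) Combining \eqref{hb}, \eqref{quad} and \eqref{Sstar}, we obtain
$$\|T^*e^*\|^2\le2\pi_1(T)\,\|e^*\|\,\|S^*e^*\|\qquad(e^*\in E^*).$$
Taking the supremum over the unit ball of $Y^\perp$ gives $\|Q_YT\|^2\le2\pi_1(T)\|Q_YS\|$. Now use \eqref{Schi}.

(a) Suppose that $\chi_c(T)=0$ but $T$ is not compact. By \eqref{Schi}, $S^*$ is compact, while $T^*$ is not. Taking differences along a suitable sequence, we find a bounded sequence $(e_n^*)$ with $\|S^*e_n^*\|\to0$ and $\inf\|T^*e_n^*\|>0$. By \eqref{hb} and \eqref{Sstar}, $T^*e_n^*=\psi_{s_n}$, where $(s_n)$ is bounded in $L^2(\mu)$ and $\|\Theta s_n\|_1\to0$.

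Apply the Kadec-Pe\l czy\'nski subsequence splitting lemma to $(|s_n|^2)$. After passing to a subsequence there are sets $A_n$ with $\mu(A_n)\to1$ such that the functions $t_n=s_n1_{A_n}$ have uniformly integrable squares. Then $\|s_n-t_n\|_1\to0$, and so $\|\Theta t_n\|_1\to0$. For every $R>0$, \eqref{quad} gives
$$\|\psi_{t_n}\|^2\le R\,\|\Theta t_n\|_1+\|t_n\|_2\,\|t_n1_{\{|t_n|>R\}}\|_2 .$$
Letting $n\to\infty$ and then $R\to\infty$, we get $\|\psi_{t_n}\|\to0$. Hence $\|\psi_{s_n}\|\to0$, a contradiction. The converse is trivial.
\end{proof}

\begin{cor}\label{transfer}
Let $\mathcal I$ be an operator ideal consisting of $2$-summing operators, and let $E$ be a Banach space. If every operator in $\mathcal I(C(\Delta),E)$ is compact, then so is every operator in $\mathcal I(\A,E)$, for every $C^*$-algebra $\A$.
\end{cor}

This is immediate from (a). For $1$-summing operators and $E$ with the CRP, it is the main theorem of \cite{R3}, which contains that of \cite{R1}.

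\medskip
\noindent{\bf Remark.} Inequality (b) is optimal up to the factor $4$. For every $d$ there is an operator $T$ with
$$\chi(T)=1,\qquad \pi_1(T)\le\sqrt d,\qquad\chi_c(T)\le1/\sqrt d .$$
Let $c_1,\dots,c_d$ be anticommuting self-adjoint unitaries in a matrix algebra $M$, so that $\|\sum\pm c_k\|=\sqrt d$. Give $\Omega=\{\pm c_1,\dots,\pm c_d\}^{\mathbb N}$ the uniform product measure, and define $T:C(\Omega,M)\to c_0$ by
$$Tx=\Big(\int\tr(x(\omega)\omega_n)\,d\omega\Big)_n .$$
Each coordinate functional has norm one, so $\chi(T)=1$. Since $|\tr(ac_k)|$ is at most the average of $|\tr(a\sum_j\pm c_j)|$ over all signs, $\pi_1(T)\le\sqrt d$.

Let $u:C(\Delta)\to C(\Omega,M)$ be a positive contraction, and let $v_k(\omega)$ be the norm of the measure $g\mapsto\tr(u(g)(\omega)c_k)$. For $a\ge0$ we have $\sum_k|\tr(ac_k)|\le\sqrt d\,\tr(a)$. Summing over partitions of $\Delta$ into cylinders gives $\sum_kv_k\le\sqrt d$. Therefore
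$$\|(Tu)^*e_n\|\le\sum_k\int_{\{\omega_n=\pm c_k\}}v_k\,d\omega\ \longrightarrow\ \frac1d\sum_k\int v_k\,d\omega\le\frac1{\sqrt d}.$$

\section{Applications to $p$-summing operators}

Even on $C(\Delta)$, an operator into $\ell^2$ can be $p$-summing for all $p>1$ without being compact. What matters is how fast $\pi_p(T)$ grows as $p\downarrow1$.

\begin{cor}\label{type}
Let $E$ have Rademacher type $t\in(1,2]$ and let $\A$ be a $C^*$-algebra. If $T:\A\to E^*$ satisfies
$$\liminf_{p\downarrow1}\,(p-1)^{1-1/t}\,\pi_p(T)=0,$$
then $T$ is compact. For $E=\ell^t$ there is a non-compact $T$ for which $(p-1)^{1-1/t}\pi_p(T)$ is bounded on $(1,2]$.
\end{cor}

\begin{proof}
The hypothesis implies that $T$ is $2$-summing. If $T$ is not compact, Theorem~\ref{main} gives a positive contraction $u$ such that $Tu$, and hence $V=(Tu)^*|_E$, is not compact. As $E$ does not contain $\ell^1$, Rosenthal's theorem gives a weakly null sequence $(x_n)$ in its unit ball with $\|Vx_n\|\ge\delta>0$.

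Fix $p\in(1,2]$ with $\pi_p(T)<\infty$, and let $m=\lceil p'\rceil$. By Pietsch's theorem there is a probability $\nu$ on $\Delta$ such that $Vx=g_x\nu$ with $\|g_x\|_{p'}\le\pi_p(T)\|x\|$. Spreading models of weakly null sequences are $2$-unconditional \cite{BS}. So we can select $m$ terms, say $x_1,\dots,x_m$, with $\|\sum\pm x_i\|\le3Cm^{1/t}$ for all signs, where $C$ is the type constant of $E$. Then
$$m\delta\le\Big\|\sum|g_{x_i}|\Big\|_{p'}\le2\Big\|\max_\pm\Big|\sum\pm g_{x_i}\Big|\Big\|_{p'}\le2\cdot2^{m/p'}\cdot3Cm^{1/t}\pi_p(T).$$
Thus $(p-1)^{1-1/t}\pi_p(T)\ge\delta/(24C)$, a contradiction.

For the last assertion let $Tg=(\int gr_n)_n$ on $C(\Delta)$, where the $r_n$ are the Rademacher functions. We have $\|\sum\alpha_nr_n\|_{q}\le C'q^{1-1/t}\|\alpha\|_t$ for $q\ge2$: use the triangle inequality for the $\lceil q\rceil$ largest coefficients and Khintchine's inequality for the others. By duality, $\pi_p(T)\le C'(p')^{1-1/t}$.
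\end{proof}

For Hilbert spaces, Lemma~\ref{markov} yields an estimate that is sharp in both parameters.

\begin{thm}\label{hilbert}
Let $1\le p\le2$, $m\ge1$ and $r=\min(m,p')$. Every $p$-summing operator $T$ from a $C^*$-algebra into $\ell^2$ satisfies
$$a_m(T)^2\le60\,r^{-1/2}\,\pi_2(T)\,\pi_p(T).$$
The supremum of $a_m(T)$ over all $C^*$-algebras and all such $T$ with $\pi_p(T)\le1$ lies between $\frac17r^{-1/4}$ and $8r^{-1/4}$.
\end{thm}

\begin{proof}
Let $\mu$ be the average of Pietsch measures for the exponents $2$ and $p$. Then \eqref{pietsch} holds for both exponents, with constants $K_2=2\sqrt2\,\pi_2(T)$ and $K_p=4\pi_p(T)$. For $h\in\ell^2$ let $g_h\in L^1(\mu)$ be the density of the functional $(T^*h)\circ\Phi$. It depends linearly on $h$, and it equals $\Theta s$ whenever $T^*h=\psi_s$. By \eqref{hb} and \eqref{quad},
$$\|g_h\|_{p'}\le K_p\|h\|,\qquad\|T^*h\|^2\le K_2\|h\|\,\|g_h\|_2 .$$
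Let $0<a<a_m(T)$. Choose successively orthonormal vectors $h_1,\dots,h_m$ with $\|T^*h_i\|>a$. Put $k=\min(m,\lfloor p'/2\rfloor)\ge r/4$. If $\theta$ is uniformly distributed on the unit sphere of $\mathbb C^m$, then for all scalars $b_i$,
$$\mathbb E\Big|\sum\theta_ib_i\Big|^{2k}=\binom{m+k-1}{k}^{-1}\Big(\sum|b_i|^2\Big)^k\ge\Big(\frac k{2em}\sum|b_i|^2\Big)^k .$$
Take $b_i=g_{h_i}$ and integrate. Since $2k\le p'$, we obtain
$$K_p^2\ge\frac k{2em}\sum_i\|g_{h_i}\|_2^2\ge\frac r{8e}\,\frac{a^4}{K_2^2}.$$
This proves both upper estimates.

For the lower estimate let $d=\lceil\sqrt{2r}\,\rceil\le3\sqrt r$, and write $|y|_2=\tr(y^*y)^{1/2}$ on $M_d$. The functional $y\mapsto\sum y_{ij}z_i\bar w_j$ has norm $d$. So by \eqref{khin} there is a random functional $\phi$ of norm one on $M_d$ with
\begin{equation}\label{GL}
|y|_2\le2\sqrt d\ \mathbb E|\phi(y)|.
\end{equation}
It suffices to find $T$ with $a_m(T)\ge2^{-1/2}$ and $\pi_p(T)\le2\sqrt{2d}$.

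If $r=m$, take the identity $T:M_d\to(M_d,|\cdot|_2)$, as in \cite{R2}. By \eqref{GL}, $\pi_1(T)\le2\sqrt d$. If $P$ is an orthogonal projection of rank less than $m$, the mean of $|U-PU|_2^2$ over the unitary group is at least $1-m/d^2\ge1/2$. So $a_m(T)\ge2^{-1/2}$.

If $r=p'$, let $U_1,U_2,\dots$ be independent $d\times d$ matrices on a probability space $\Omega$, with independent complex Gaussian entries of variance $1/d$. Define $Tx=(\mathbb E\tr(xU_n))_n$ on $L^\infty(\Omega,M_d)$. For a unit vector $\alpha$, the sum $\sum\alpha_nU_n$ is distributed as $U_1$. With $D=d^2$,
$$\mathbb E|U_1|_2^{2D}=D(D+1)\cdots(2D-1)D^{-D}\le2^D .$$
As $p'\le2D$, duality gives $\|Tx\|\le\sqrt2\,(\mathbb E|x|_2^p)^{1/p}$. By \eqref{GL}, $\pi_p(T)\le2\sqrt{2d}$. Finally $\mathbb E\tr|U_n|^2=1$ and $\mathbb E\tr|U_n|^4=2$, so $\|T^*e_n\|=\mathbb E\tr|U_n|\ge2^{-1/2}$ for all $n$. Hence $a_m(T)\ge2^{-1/2}$.
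\end{proof}

\section{Restrictions to commutative subalgebras}

\begin{thm}\label{sub}
Let $\A$ be a $C^*$-algebra.
\begin{enumerate}
\item[(a)] Suppose that no hereditary $C^*$-subalgebra of $\A$ has a tracial state. Then every $2$-summing operator $T$ on $\A$ satisfies $\chi_c(T)\le\sup_\C\chi(T|_\C)$, where $\C$ runs over the commutative $C^*$-subalgebras of $\A$.
\item[(b)] Suppose that some representation of $\A$ generates a {\rm II}$_1$ factor with separable predual. Then there is a non-compact $1$-summing operator $T:\A\to c_0$ whose restriction to every commutative $C^*$-subalgebra is compact.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of (a)]
Let $\B\subset\A$ be a hereditary $C^*$-subalgebra, $K$ a compact metric space and $\Psi:C(K)\to\B^{**}$ a positive contraction. We claim that there are $*$-homomorphisms $\rho:C(K)\to\B^{**}$ with $\|T^{**}(\rho-\Psi)\|$ arbitrarily small.

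We may assume $\B\ne0$. By Kasparov's form of Stinespring's theorem \cite{Ka}, $\Psi$ is the $(1,1)$ entry of a $*$-homomorphism $(\rho_{ij}):C(K)\to\B^{**}\overline\otimes B(\ell^2)$. By hypothesis $\B^{**}$ is properly infinite, so it contains $B(\ell^2)$ as a unital von Neumann subalgebra. There we can find isometries $t_1,t_2,\dots$ with orthogonal ranges, with $t_1$ as strongly close to $1$ as we wish. Then $\rho(g)=\sum t_i\rho_{ij}(g)t_j^*$ is a $*$-homomorphism and $t_1^*\rho(g)t_1=\Psi(g)$. The claim follows from Lemma~\ref{cont}.

Fix a positive contraction $u:C(\Delta)\to\A$ and $\eps>0$. Fix continuous functions $\alpha,\beta:[-1,1]\to[0,1]$ with $\alpha=0$ on $[-1,0]$, $\alpha\beta=\beta$ and $\beta(1)=1$. Starting from $\B_\emptyset=\A$ and $\Psi_\emptyset=u$, we construct hereditary subalgebras $\B_\sigma$ and positive contractions $\Psi_\sigma:C(\Delta_\sigma)\to\B_\sigma^{**}$.

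Given $\Psi_\sigma$, approximate it by $\rho$ as in the claim. Take a self-adjoint contraction $b\in\B_\sigma$ and put, for $i=0,1$,
\begin{gather*}
a_{\sigma i}=\alpha((-1)^ib),\qquad c_{\sigma i}=\beta((-1)^ib),\\
\B_{\sigma i}=\overline{c_{\sigma i}\A c_{\sigma i}},\qquad\Psi_{\sigma i}(g)=c_{\sigma i}\rho(g)c_{\sigma i}.
\end{gather*}
As $b\to\rho(1_{\sigma0})-\rho(1_{\sigma1})$ strongly, both $a_{\sigma i}^{1/2}$ and $c_{\sigma i}$ tend strongly to $\rho(1_{\sigma i})$. By Lemma~\ref{cont} we can therefore make both
$$\|T^{**}(\Psi_{\sigma i}-\Psi_\sigma|_{C(\Delta_{\sigma i})})\|\quad\text{and}\quad\|Ta_{\sigma i}-T^{**}\Psi_{\sigma i}(1_{\sigma i})\|$$
smaller than $4^{-|\sigma|-1}\eps$.

We have $a_{\sigma0}a_{\sigma1}=0$. Moreover $a_\sigma$ acts as the identity on $\B_\sigma$, which contains $a_{\sigma'}$ for every proper extension $\sigma'$ of $\sigma$. So the $a_\sigma$ generate a commutative $C^*$-algebra $\C$, and those of a given length are mutually orthogonal. If $g=\sum_{|\sigma|=k}g_\sigma1_\sigma$ has norm at most one, so does $x=\sum_{|\sigma|=k}g_\sigma a_\sigma\in\C$. Adding up the errors gives $\|Tx-Tu(g)\|\le\eps$. Hence $\chi(Tu)\le\chi(T|_\C)+\eps$.
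\end{proof}

For (b) we realize the hyperfinite II$_1$ factor inside a Powers factor. Let $(\PP,\varphi)$ be the infinite tensor product, over $n\ge0$, of copies of $M_2$ with the state of density $\operatorname{diag}(1/3,2/3)$. The circle acts on $\PP$ by $\alpha_z=\bigotimes\operatorname{Ad}\operatorname{diag}(z,1)$. The following facts are standard (see \cite{Co,Ta}). The fixed point algebra $\R$ is the hyperfinite II$_1$ factor, with trace $\tau=\varphi|_\R$. If $\PP_1=\{v:\alpha_z(v)=zv\text{ for all }z\}$, then
\begin{equation}\label{kms}
\varphi(vx)=\tfrac12\varphi(xv)\qquad(v\in\PP_1,\ x\in\PP).
\end{equation}
Let $v_n\in\PP_1$ be the matrix unit $e_{12}$ in the $n$-th factor, and put
$$y_n=v_0v_n^*\in\R\qquad(n\ge1).$$
These partial isometries are orthogonal in $L^2(\tau)$, and $\|y_n\|_1=2/9$.

\begin{lem}\label{powers}
The map $T_0x=(\tau(y_nx))_n$ is $1$-summing from $\R$ into $c_0$. If $\D\subset\R$ is a commutative $*$-subalgebra and $a,b\in\R$, then $\tau(d\,ay_nb)\to0$ uniformly for $d$ in the unit ball of $\D$.
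\end{lem}

\begin{proof}
For a sequence $z=(z_n)_{n\ge0}$ in $\T$, let $\phi_z$ be the product state on the $C^*$-algebra $\mathcal U=\bigotimes M_2$ whose $n$-th density is
$$\frac13\begin{pmatrix}1&\sqrt2\,z_n\\ \sqrt2\,\bar z_n&2\end{pmatrix}.$$
On elementary tensors one checks that $\varphi(y_nx)=\int\bar z_0z_n\,\phi_z(x)\,dz$. So $x\mapsto(\varphi(y_nx))_n$ is $1$-summing from $\mathcal U$ into $c_0$. Restricting its bidual to the summand $\PP$ of $\mathcal U^{**}$, and then to $\R$, gives the first assertion.

For the second we may assume that $\D$ is maximal abelian in $\R$. Write $\|x\|_\varphi=\varphi(x^*x)^{1/2}$. By \eqref{kms},
\begin{equation}\label{right}
\|xv_n^*\|_\varphi\le\|x\|_\varphi\qquad\text{if }x^*x\in\R .
\end{equation}
Every $x\in\R$ can be approximated by elements of $\R$ involving finitely many tensor factors. Hence $\|v_n^*x-xv_n^*\|_\varphi\to0$. For a unitary $w\in\D$ this gives
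$$\tau(d\,ay_nb)=\tau(d\,way_nbw^*)=\varphi(d\,w(av_0b)w^*\,v_n^*)+o(1),$$
uniformly in $d$. By \eqref{right}, it follows that $\limsup_n\sup_d|\tau(d\,ay_nb)|\le\|x\|_\varphi$ for every $x$ in the $\|\cdot\|_\varphi$-closed convex hull of the elements $w(av_0b)w^*$.

This hull is a bounded subset of $\PP_1$. By uniqueness, its element $x$ of least norm $\|\cdot\|_\varphi$ commutes with $\D$. We show that $x=0$ by a familiar argument on centralizers (compare \cite{Co}). The partial isometry $v$ in the polar decomposition of $x$ lies in $\PP_1\cap\D'$. The projections $v^*v$ and $vv^*$ lie in $\R\cap\D'=\D$. They therefore commute with $v$, and so they are equal. But $\varphi(vv^*)=\frac12\varphi(v^*v)$ by \eqref{kms}. Hence $v=0$.
\end{proof}

To pass to an arbitrary II$_1$ factor $(\M,\tau)$ with separable predual we use two theorems of Popa. By \cite{Po2}, $\R$ embeds in $\M$ so that the $\R$-bimodule $L^2(\M)\ominus L^2(\R)$ is a multiple of the coarse bimodule $L^2(\R)\otimes L^2(\R)$. Let $\E:\M\to\R$ be the trace preserving expectation. If $(x_n)$ is a bounded weak* null sequence in $\R$, then
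\begin{equation}\label{mix}
\|\E(ax_nb)-\E(a)x_n\E(b)\|_1\to0\qquad(a,b\in\M).
\end{equation}
Indeed, one may assume $\E(a)=\E(b)=0$. The norm is then the supremum of $|\langle x_nbx,a^*\rangle|$ over the unit ball of $\R$, and in the coarse bimodule such a supremum tends to zero, as one sees on elementary tensors.

The second theorem \cite[Theorem 2.1 and Corollary 2.3]{Po1} says that for a projection $r\in\M$ and a unital von Neumann subalgebra $\B\subset r\M r$, one of the following holds.
\begin{enumerate}
\item[(i)] There are unitaries $w_k\in\B$ with $\|\E(aw_kb)\|_2\to0$ for all $a,b\in\M$.
\item[(ii)] There are projections $r'\in\B$ and $q\in\R$, a normal unital $*$-homomorphism $\theta:r'\B r'\to q\R q$ and a non-zero partial isometry $v\in q\M r'$ with $\theta(x)v=vx$ for all $x\in r'\B r'$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{sub}(b)]
Let $\pi(\A)''=\M$ be as in the statement, and put $T=T_0\E\pi$. This operator is $1$-summing. By Kaplansky's theorem $\|T^*e_n\|=2/9$, so it is not compact.

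Let $\D\subset\M$ be maximal abelian. Call a projection $r\in\D$ \emph{good} if $\tau(dy_n)\to0$ uniformly for $d$ in the unit ball of $\D r$. We must show that $1$ is good. Any sum of orthogonal good projections is good. So it suffices to find a non-zero good projection under a given non-zero projection $r\in\D$. Apply the alternative to $\B=\D r$.

In case (i), given $m$ and $\eps$, choose unitaries $w_1,\dots,w_m\in\D r$ with $\|\E(w_i^*w_j)\|_2\le\eps$ for $i\ne j$. For $d$ in the unit ball of $\D r$,
$$|\tau(dy_n)|^2\le\Big\|\frac1m\sum_iw_iy_nw_i^*\Big\|_2^2=\frac1{m^2}\sum_{i,j}\tau\big(y_n^*\,\E(w_i^*w_jy_nw_j^*w_i)\big).$$
By \eqref{mix}, the upper limit of the right side is at most $1/m+\eps^2$. So $r$ is good.

In case (ii), $v^*v$ commutes with $\D r'$ and hence belongs to it. We may thus assume $r'=v^*v$. The self-adjoint element $a=vv^*-\E(vv^*)\in q\M q$ commutes with $\theta(\D r')$. Since $\D r'$ is diffuse, it contains a weak* null sequence of unitaries $t_n$. By \eqref{mix},
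$$\tau(a^2)=\|\E(a\theta(t_n)a)\|_1\to0 .$$
So $vv^*\in\R$, and $v\D v^*=\theta(\D r')vv^*$ is a commutative subalgebra of $\R$. Using \eqref{mix} again, uniformly for $d$ in the unit ball of $\D r'$,
$$\tau(dy_n)=\tau\big(vdv^*\,\E(vy_nv^*)\big)=\tau\big(vdv^*\,\E(v)y_n\E(v^*)\big)+o(1).$$
By Lemma~\ref{powers}, $r'$ is good.
\end{proof}

\begin{cor}
Let $\A$ be a simple unital separable $C^*$-algebra of infinite dimension, and let $1\le p\le2$. The following are equivalent.
\begin{enumerate}
\item Every $p$-summing operator on $\A$ that is compact on all commutative $C^*$-subalgebras is compact.
\item $\A$ has no tracial state.
\end{enumerate}
\end{cor}

\begin{proof}
An extreme tracial state generates a II$_1$ factor with separable predual, so (1) implies (2) by Theorem~\ref{sub}(b). Conversely, let $\tau$ be a tracial state on a hereditary subalgebra $\B$. By simplicity $1=\sum_{i\le n}x_i^*x_i$ with $x_i\in\B\A$, and $a\mapsto\sum\tau(x_iax_i^*)$ is a bounded trace on $\A$ extending $\tau$. So under (2), Theorems~\ref{sub}(a) and \ref{main}(a) apply.
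\end{proof}

\section{Vector measures with spectrum in a Riesz set}

Let $G$ be a compact metrizable abelian group with Haar probability $\lambda$. The spectrum of a measure is the support of its Fourier transform. A set $\Lambda\subset\widehat G$ is a \emph{Riesz set} if every scalar measure with spectrum in $\Lambda$ is absolutely continuous.

\begin{defn}[\cite{Ed,Do}]
A Banach space $X$ has the type II-$\Lambda$-RNP if every $X$-valued measure $F$ of bounded variation with spectrum in the Riesz set $\Lambda$ has a Bochner density. It has the type I-$\Lambda$-RNP if this is required only when $|F|\le C\lambda$ for some $C$.
\end{defn}

The next theorem shows that, in Theorem~2 of \cite{R1}, relative compactness of the range cannot be improved to the existence of a density.

\begin{thm}\label{riesz}
There is a Riesz set $\Lambda\subset\mathbb Z$ such that $L^1(\R)$ fails the type I-$\Lambda$-RNP, and hence also the type II-$\Lambda$-RNP.
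\end{thm}

We first work on an infinite torus. Let $d_n=4^n$, and let $H^{(n)}$ be a $d_n\times d_n$ Hadamard matrix, that is, a matrix of signs with orthogonal rows. On $G_n=\T^{d_n}\times\T^{d_n}$ consider the set of characters
$$S_n=\big\{(z_i\bar w_j)^{H^{(n)}_{ij}}:\ 1\le i,j\le d_n\big\}.$$
Let $G=\prod_{n\ge1}G_n$. Let $\Gamma_n$ consist of the products $\gamma_1\cdots\gamma_n$ with $\gamma_k\in S_k\cup\{1\}$, and put $\Gamma=\bigcup_{n\ge0}\Gamma_n$. Scalar martingales with spectrum in $\Gamma$ behave like Hardy martingales, and the second half of the next proof follows the known argument for those (see \cite{Bo,Ga}).

\begin{lem}\label{scalar}
Let $(b_\gamma)_{\gamma\in\Gamma}$ be scalars and $f_n=\sum_{\gamma\in\Gamma_n}b_\gamma\gamma$. If $B=\sup\|f_n\|_1$ is finite, then $(f_n)$ converges in $L^1(G)$.
\end{lem}

\begin{proof}
Let $g$ be in the span of $S_n$. Separating the two signs of $H^{(n)}_{ij}$ and using \eqref{khin} gives $\|g\|_4\le2\|g\|_2$. Since $S_n$ contains no pair of conjugate characters, $\int g^2=0$, so $\|\operatorname{Im}g\|_2=\|g\|_2/\sqrt2$. By H\"older's inequality, $\|\operatorname{Im}g\|_1\ge\|g\|_2/12$. Also $\int g=0$. For $a\ge0$, Jensen's inequality for the vector $(a+\operatorname{Re}g,|\operatorname{Im}g|)\in\mathbb R^2$ now gives
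\begin{equation}\label{conv}
\Big(\int|a+g|\Big)^2\ge|a|^2+\|g\|_2^2/144 .
\end{equation}
By rotation this holds for every complex $a$.

The sequence $(f_n)$ is a martingale. When the first $n-1$ coordinates are fixed, $f_n-f_{n-1}$ is in the span of $S_n$. Put
\begin{gather*}
r_k=\mathbb E_{k-1}|f_k|-|f_{k-1}|\ge0,\qquad R_n=\sum_{k=1}^nr_k,\\
s_n^2=\sum_{k=1}^n\mathbb E_{k-1}|f_k-f_{k-1}|^2,\qquad f_n^*=\max_{k\le n}|f_k| .
\end{gather*}
Then $\mathbb ER_n\le B$, and \eqref{conv} gives
$$s_n^2\le144\sum_{k=1}^nr_k(2|f_{k-1}|+r_k)\le144\,(2f_n^*R_n+R_n^2).$$
The Burkholder-Gundy inequality \cite{BG} states that $\mathbb Ef_n^*\le|f_0|+C\,\mathbb Es_n$ with an absolute constant $C$. Hence
$$\mathbb Ef_n^*\le B+12C\big((2B\,\mathbb Ef_n^*)^{1/2}+B\big).$$
So $\sup_n|f_n|$ is integrable, and the martingale converges in $L^1(G)$.
\end{proof}

With matrix coefficients, the gain in \eqref{conv} can be removed by a perturbation of rank two.

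\begin{lem}\label{matrix}
There is a function $X_n:G_n\to M_{2d_n}$ with spectrum in $S_n$ such that at every point, for the normalized trace norm,
$$1\le\|1+X_n\|_1\le1+2^{-n},\qquad\|X_n\|_1\ge1/2 .$$
\end{lem}

\begin{proof}
Write $d=d_n$. The matrix $V=d^{-1/2}(H^{(n)}_{ij}z_i\bar w_j)$ is unitary. The matrix $L=d^{-1/2}(z_i\bar w_j)$ has rank one and norm $\sqrt d$. Put
$$U=\begin{pmatrix}0&V\\V^*&0\end{pmatrix},\qquad X_n=\begin{pmatrix}0&V+L\\V^*-L^*&0\end{pmatrix}.$$
The off-diagonal blocks of $X_n$ have entries $d^{-1/2}(H^{(n)}_{ij}+1)z_i\bar w_j$ and $d^{-1/2}(H^{(n)}_{ij}-1)\bar z_iw_j$. So its spectrum lies in $S_n$. As $U$ is a self-adjoint unitary of trace zero, $\|U\|_1=\|1+U\|_1=1$. Finally, $\|X_n-U\|_1=2\sqrt d/(2d)=2^{-n}$ and $\tr(1+X_n)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{riesz}]
We pass to the circle by a lacunary substitution, in the manner of Meyer \cite{Me}. List the circle coordinates of $G_1,G_2,\dots$ in this order as $\zeta_1,\zeta_2,\dots$. Choose inductively positive integers $m_k>3(m_1+\dots+m_{k-1})$ so large that
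$$\int|P_0+P_1z^{m_k}+P_2z^{-m_k}|\,dz\quad\text{and}\quad\iint|P_0+P_1\zeta+P_2\bar\zeta|\,dz\,d\zeta$$
agree up to a factor $2^{2^{-k}}$, for all trigonometric polynomials $P_i(z)$ of degree at most $m_1+\dots+m_{k-1}$. This is possible because the curves $(z,z^m)$ equidistribute in $\T^2$ and these polynomials form a finite dimensional space.

For a polynomial $P$ on $G$ write $\widetilde P(z)=P(z^{m_1},z^{m_2},\dots)$. All exponents occurring in $\Gamma$ are $0$ or $\pm1$. Substituting one variable at a time, we get
\begin{equation}\label{meyer}
\tfrac12\|P\|_{L^1(G)}\le\|\widetilde P\|_{L^1(\T)}\le2\|P\|_{L^1(G)}
\end{equation}
for scalar $P$ with spectrum in $\Gamma$. The substitution maps $\Gamma$ injectively onto a set $\Lambda\subset\mathbb Z$.

Let $N_n$ be the sum of the $m_k$ belonging to $G_1,\dots,G_n$. Then $\Gamma_n$ is mapped into $[-N_n,N_n]$, and $\Gamma\setminus\Gamma_n$ is mapped outside $[-2N_n,2N_n]$. Let $W_n$ be the de la Vall\'ee Poussin kernel whose Fourier transform equals $1$ on the first interval and vanishes outside the second. It satisfies $\|W_n\|_1\le3$.

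If $\nu$ is a scalar measure with spectrum in $\Lambda$, then $\nu*W_n=\widetilde f_n$ for a sequence $(f_n)$ of the form considered in Lemma~\ref{scalar}, and $\|f_n\|_1\le6\|\nu\|$. By that lemma and \eqref{meyer}, $(\nu*W_n)$ converges in $L^1(\T)$. Its limit is a density for $\nu$. So $\Lambda$ is a Riesz set.

Now realize $\R$ as the tracial tensor product of the algebras $M_{2d_n}$, and put
$$F_n=(1+X_1)\otimes\dots\otimes(1+X_n):G\to L^1(\R).$$
The trace norm is multiplicative on elementary tensors. So Lemma~\ref{matrix} gives, at every point,
\begin{equation}\label{gap}
\|F_n\|_1\le3,\qquad\|F_{n+1}-F_n\|_1=\|F_n\|_1\|X_{n+1}\|_1\ge1/2 .
\end{equation}
The spectrum of $F_n$ lies in $\Gamma_n$, and that of $F_{n+1}-F_n$ lies in $\Gamma_{n+1}\setminus\Gamma_n$. Thus for a trigonometric polynomial $g$ on $\T$, the sequence $\int g\widetilde F_n\,d\lambda$ is eventually constant, with norm at most $3\|g\|_1$. Its limit defines an operator $L^1(\T)\to L^1(\R)$, that is, a measure $F$ with $|F|\le3\lambda$. The spectrum of $F$ lies in $\Lambda$, and $F*W_n=\widetilde F_n$. If $F$ had a Bochner density, $(F*W_n)$ would converge in $L^1(\T,L^1(\R))$. This contradicts \eqref{gap}.
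\end{proof}

\begin{cor}
For a von Neumann algebra $\M$ the following are equivalent.
\begin{enumerate}
\item $\M$ is of type I.
\item $\M_*$ has the type II-$\Lambda$-RNP for every compact metrizable abelian group and every Riesz subset $\Lambda$ of its dual.
\item $\M_*$ has the type I-$\Lambda$-RNP for the set $\Lambda$ of Theorem~\ref{riesz}.
\end{enumerate}
\end{cor}

\begin{proof}
If $\M$ is of type I, then $\M_*$ embeds in a Bochner space $L^1(\nu,X)$, where $X$ is a space of trace class operators and so has the Radon-Nikodym property. By Randrianantoanina and Saab \cite{RS}, the type II-$\Lambda$-RNP passes from $X$ to $L^1(\nu,X)$ for every Riesz set. Hence (1) implies (2), which clearly implies (3). If $\M$ is not of type I, then $\M_*$ contains $L^1(\R)$ isometrically, by Marcolino Nhany \cite{Ma} (see also \cite{PX}). So (3) fails.
\end{proof}

We end with a case that we have not settled.

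\medskip
\noindent{\bf Question:} Does Theorem~\ref{main}(a) hold for $p$-summing operators when $2<p<\infty$?

\medskip
In that range the functions in \eqref{hb} need not be square integrable, so \eqref{quad} does not apply to them.

\begin{thebibliography}{99}
\bibitem{BK} H. Barnum and E. Knill, \emph{Reversing quantum dynamics with near-optimal quantum and classical fidelity}, J. Math. Phys. 43 (2002).
\bibitem{Bo} J. Bourgain, \emph{Embedding $L^1$ in $L^1/H^1$}, Trans. Amer. Math. Soc. 278 (1983).
\bibitem{BS} A. Brunel and L. Sucheston, \emph{On $B$-convex Banach spaces}, Math. Systems Theory 7 (1974).
\bibitem{BG} D. L. Burkholder and R. F. Gundy, \emph{Extrapolation and interpolation of quasi-linear operators on martingales}, Acta Math. 124 (1970).
\bibitem{Co} A. Connes, \emph{Une classification des facteurs de type III}, Ann. Sci. \'Ecole Norm. Sup. 6 (1973).
\bibitem{DJT} J. Diestel, H. Jarchow and A. Tonge, \emph{Absolutely summing operators}, Cambridge Univ. Press, 1995.
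\bibitem{DU} J. Diestel and J. J. Uhl, \emph{Vector measures}, Amer. Math. Soc., 1977.
\bibitem{Do} P. N. Dowling, \emph{Radon-Nikodym properties associated with subsets of countable discrete abelian groups}, Trans. Amer. Math. Soc. 327 (1991).
\bibitem{Ed} G. A. Edgar, \emph{Banach spaces with the analytic Radon-Nikodym property and compact abelian groups}, in: Almost everywhere convergence, Academic Press, 1989.
\bibitem{Ga} D. J. H. Garling, \emph{On martingales with values in a complex Banach space}, Math. Proc. Cambridge Philos. Soc. 104 (1988).
\bibitem{HP} U. Haagerup and G. Pisier, \emph{Factorization of analytic functions with values in non-commutative $L_1$-spaces and applications}, Canad. J. Math. 41 (1989).
\bibitem{Ka} G. G. Kasparov, \emph{Hilbert $C^*$-modules: theorems of Stinespring and Voiculescu}, J. Operator Theory 4 (1980).
\bibitem{Ma} J. L. Marcolino Nhany, \emph{La stabilit\'e des espaces $L^p$ non-commutatifs}, Math. Scand. 81 (1997).
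\bibitem{Me} Y. Meyer, \emph{Endomorphismes des id\'eaux ferm\'es de $L^1(G)$, classes de Hardy et s\'eries de Fourier lacunaires}, Ann. Sci. \'Ecole Norm. Sup. 1 (1968).
\bibitem{Pf} H. Pfitzner, \emph{Weak compactness in the dual of a $C^*$-algebra is determined commutatively}, Math. Ann. 298 (1994).
\bibitem{PX} G. Pisier and Q. Xu, \emph{Non-commutative $L^p$-spaces}, in: Handbook of the geometry of Banach spaces, Vol. 2, North-Holland, 2003.
\bibitem{Po1} S. Popa, \emph{Strong rigidity of II$_1$ factors arising from malleable actions of $w$-rigid groups, I}, Invent. Math. 165 (2006).
\bibitem{Po2} S. Popa, \emph{Coarse decomposition of II$_1$ factors}, Duke Math. J. 170 (2021); arXiv:1811.11016.
\bibitem{R1} N. Randrianantoanina, \emph{Absolutely summing operators on non commutative $C^*$-algebras and applications}, arXiv:math/9511207.
\bibitem{R2} N. Randrianantoanina, \emph{Factorization of operators on $C^*$-algebras}, Studia Math. 128 (1998); arXiv:math/9702217.
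\bibitem{R3} N. Randrianantoanina, \emph{Compact range property and operators on $C^*$-algebras}, Proc. Amer. Math. Soc. 129 (2001); arXiv:math/0004145.
\bibitem{RS} N. Randrianantoanina and E. Saab, \emph{Stability of some types of Radon-Nikodym properties}, Illinois J. Math. 39 (1995).
\bibitem{Sa} S. Sakai, \emph{$C^*$-algebras and $W^*$-algebras}, Springer, 1971.
\bibitem{Ta} M. Takesaki, \emph{Theory of operator algebras I--III}, Springer, 1979--2003.
\end{thebibliography}

\end{document}
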